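\documentclass[reqno, 11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{teo}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lem]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathrm{H}}

\title{Free factors, Whitehead graphs and finite covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Why do finite quotients recognise the free factors of a virtually free group? We give a short combinatorial proof of the theorem of Garrido and Jaikin-Zapirain that they do, and hence of the theorem of Puder and Parzanchevski on measure-preserving subgroups of free groups. Completed group algebras, flatness and the Dicks--Dunwoody theorem are replaced by one observation: a map of finite graphs whose Whitehead graphs have no cut vertices is either injective on edges, or kills a mod $2$ homology class in some finite cover.
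\end{abstract}

\maketitle

\section{Introduction}

The finite quotients of a finitely generated group $G$ are organised into a single object, the profinite completion $\widehat G$, and much effort has gone into deciding which features of $G$ can be read from it. Remeslennikov's well-known question, for instance, asks whether $\widehat G$ detects that a residually finite group $G$ is free. A relative version asks whether it detects that a given subgroup is a free factor.

When $G$ is free, the relative question was answered positively by Puder and Parzanchevski \cite{PP15}, through an analysis of fixed points of random permutations. Wilton \cite{Wi18} found a second proof as an application of his construction of surface subgroups. Garrido and Jaikin-Zapirain \cite{GJ23} then settled the virtually free case. To state their result, fix $H\leq G$ and a homomorphism $\gamma$ from $H$ to a finite group $P$, and write $h(G,H,\gamma,P)$ for the number of extensions of $\gamma$ to $G$.

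\begin{teo}[{\cite[Theorem 1.1]{GJ23}}]\label{teo:main}
For a finitely generated subgroup $H$ of a finitely generated virtually free group $G$, the following conditions are equivalent:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $H$ is a free factor of $G$;
\item for each finite group $P$, the number $h(G,H,\gamma,P)$ does not depend on $\gamma\in\Hom(H,P)$;
\item the closure $\overline H$ is a free profinite factor of $\widehat G$.
\end{enumerate}
\end{teo}

The proof in \cite{GJ23} shows that $\F_p[[\widehat G]]$ is a direct union of free $\F_p[G]$-modules. This requires a flatness criterion for completions of rings, Cohn's theory of free ideal rings and a separability theorem of Rosenmann and Rosset. The Dicks--Dunwoody theorem then converts a derivation into a splitting of $G$, whose edge groups are examined case by case. The later extensions by Wykowski \cite{Wy23}, to amalgams over finite subgroups, and by Jaikin-Zapirain, Souza and Zalesskii \cite{JSZ26}, to certain graphs of virtually free groups, rest on the same flatness result and on the same passage from derivations to splittings.

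Here we prove Theorem \ref{teo:main} without any of these tools. The implication (a)$\implies$(c) is formal, and (b)$\iff$(c) is a short count, carried out in Section \ref{sec:profinite}. In the same section we note that under (c) the conjugates of $H$ make independent contributions to the mod $2$ homology of every subgroup of finite index in $G$.

For (c)$\implies$(a), let $G$ act on a tree with finite stabilisers and take a subtree on which $H$ acts cocompactly. We want its translates to have no edges in common. In Section \ref{sec:whitehead} we unfold the tree until the Whitehead graphs recording the overlaps have no cut vertices. If an overlap remains, the cycles of the Whitehead graphs can be glued into a homological dependence in a finite cover (Proposition \ref{pro:cover}), which (c) forbids. The splitting is then read off from the tree in Section \ref{sec:proof}.

Unfolding at a cut vertex goes back to Whitehead \cite{Wh36}; see also \cite{St99}, \cite[Section 3]{Wi18} and, for an equivariant version, \cite{Pa21}. The plan of first unfolding and then solving gluing equations is that of Wilton \cite{Wi18}, and matching local pieces that occur in equal numbers is familiar from Leighton's theorem \cite{Le82}. Our contribution is to look for a mod $2$ cycle instead of an essential surface. The gluing equations are then solved by taking every local cycle equally often, and this works for all finitely generated subgroups.

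The results we quote are standard and are stated in Section \ref{sec:prelims}. Two of them, the structure theorem for virtually free groups and a theorem of Herfort and Ribes, serve only to deal with torsion. Neither is needed when $G$ is free.

\section{Preliminaries}\label{sec:prelims}

\subsection{Profinite groups}
Homomorphisms between profinite groups are assumed continuous. The \textbf{free profinite product} $A\amalg B$ is the coproduct in the category of profinite groups. A closed subgroup $A$ of $\Gamma$ is a \textbf{free profinite factor} if $\Gamma=A\amalg B$ for some closed subgroup $B$. Comparing universal properties gives $\widehat{H*K}=\widehat H\amalg\widehat K$, the two factors being the closures of $H$ and $K$. This proves (a)$\implies$(c) in Theorem \ref{teo:main}.

Finitely generated profinite groups are \textbf{Hopfian}: their surjective endomorphisms are injective \cite[Proposition 2.5.2]{RZ10}.

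\begin{teo}[M. Hall \cite{Ha49}; see also {\cite[Chapter 11]{Ri17}}]\label{teo:hall}
If $G$ is a finitely generated virtually free group, every finitely generated subgroup $H\leq G$ is closed in the profinite topology of $G$.
\end{teo}

Thus $G\leq\widehat G$ and $\overline H\cap G=H$. Applying the theorem to the subgroups of finite index in $H$ shows also that $\overline H=\widehat H$.

\begin{teo}[Herfort--Ribes \cite{HR85}; see also {\cite[Section 7.1]{Ri17}}]\label{teo:HR}
Let $\Gamma=A\amalg B$. Every finite subgroup of $\Gamma$ lies in a conjugate of $A$ or of $B$, and $A\cap gAg^{-1}=1$ for all $g\in\Gamma\setminus A$.
\end{teo}

\begin{cor}\label{cor:HR}
If $L\leq A\amalg B$ is finite and $L\cap A\neq1$, then $L\leq A$.
\end{cor}
\begin{proof}
The retraction onto $A$ kills the conjugates of $B$ but does not kill $L$. Hence $L\leq gAg^{-1}$ for some $g$, and $L\cap A\neq 1$ forces $g\in A$.
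\end{proof}

\subsection{Graphs and trees}
Graphs may have multiple edges but no loops. A \textbf{map of graphs} sends vertices to vertices and edges to edges, and the two ends of an edge to the two ends of its image. A \textbf{cycle} in a finite graph is a set of edges containing an even number of the edges at each vertex. Under symmetric difference the cycles form the vector space $\HH_1(-;\F_2)$.

Groups act on trees without inversions, and $G_x$ is the stabiliser of $x$. By Bass--Serre theory \cite[I.5.4]{Se80}, if all edge stabilisers are trivial then each vertex stabiliser is a free factor.

Call a $G$-tree \textbf{admissible} if it has finite stabilisers and finitely many orbits of vertices and edges, and the ends of each edge lie in different orbits. The last condition can always be arranged by subdividing the edges, so the structure theorem for virtually free groups takes the following form.

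\begin{teo}[Karrass--Pietrowski--Solitar \cite{KPS73}]\label{teo:KPS}
Every finitely generated virtually free group acts on an admissible tree.
\end{teo}

We shall twice modify a tree in the following way.

\begin{lem}\label{lem:replace}
Let $(A_i)$ be a family of pairwise edge-disjoint subtrees of a tree $T$. For each $i$, delete the edges of $A_i$ and insert a tree $A_i'$ whose vertices are those of $A_i$ together with some new ones. The resulting graph is a tree.
\end{lem}
\begin{proof}
Deleting the edges of one $A_i$ leaves a forest with exactly one vertex of $A_i$ in each component, so inserting $A_i'$ gives a tree. The case of a finite family follows by induction. In general the result is connected, and a circuit in it would already appear after finitely many of the replacements.
\end{proof}

\section{Free profinite factors and counting}\label{sec:profinite}

In view of Theorem \ref{teo:hall}, the equivalence of (b) and (c) is a special case of the next proposition, which is a version of \cite[Proposition 3.1]{GJ23}. As there, we use the counting method of \cite{Lo67,DFPR82}. The argument becomes shorter if one compares $G$ directly with the free product that it ought to be.

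\begin{pro}\label{pro:count}
Let $H\leq G$ be finitely generated groups. Then $h(G,H,\gamma,P)$ is independent of $\gamma$ for each finite group $P$ if and only if $\overline H=\widehat H$ and $\overline H$ is a free profinite factor of $\widehat G$.
\end{pro}
\begin{proof}
If $\widehat G=\widehat H\amalg K$, then $h(G,H,\gamma,P)=|\Hom(K,P)|$ for all $\gamma$.

For the converse, let $K$ be the quotient of $G$ by the normal closure of $H$, and put $G'=H*K$. Comparing $\gamma$ with the trivial homomorphism, we get
\[
h(G,H,\gamma,P)=h(G,H,1,P)=|\Hom(K,P)|=h(G',H,\gamma,P).
\]
Sort the extensions of $\gamma$ by their images. Induction on $|P|$ then shows that $\gamma$ has as many surjective extensions to $G$ as to $G'$.

In particular, for each finite quotient $\pi\colon G\to G/N$, the finite set of epimorphisms $G'\to G/N$ that agree with $\pi$ on $H$ is non-empty. These sets form an inverse system. A point of its limit gives an epimorphism $\alpha\colon\widehat{G'}\to\widehat G$ that restricts to the canonical map on $H$. By symmetry there is also an epimorphism $\widehat G\to\widehat{G'}$. Since $\widehat{G'}$ is Hopfian, $\alpha$ is an isomorphism, and it carries the free factor $\widehat H$ of $\widehat{G'}=\widehat H\amalg\widehat K$ onto $\overline H$.
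\end{proof}

The consequence of (c) that drives our proof is a weak form of the Kurosh theorem for open subgroups, which is easy to check directly.

\begin{lem}\label{lem:homology}
Let $G$ and $H$ be as in Theorem \ref{teo:main}, and suppose that $\widehat G=\overline H\amalg K$. Let $U\leq G$ have finite index, let $g_1,\dots,g_n$ represent the double cosets $U\backslash G/H$, and put $U_i=U\cap g_iHg_i^{-1}$. Then the map
\[
\bigoplus_{i=1}^n\HH_1(U_i;\F_2)\longrightarrow\HH_1(U;\F_2)
\]
induced by the inclusions is injective.
\end{lem}
\begin{proof}
By duality, we must show that any homomorphisms $\chi_i\colon U_i\to\F_2$ have a common extension to $U$. The points $x_i=g_i^{-1}U$ represent the $H$-orbits in $G/U$, and their stabilisers in $H$ are $V_i=g_i^{-1}U_ig_i$. Let $g_i^{-1}ug_i\in V_i$ act on $\F_2$ by adding $\chi_i(u)$. The induced $H$-set $\Lambda=\bigsqcup_i H\times_{V_i}\F_2$ comes with a two-to-one $H$-map $q\colon\Lambda\to G/U$.

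Identify $\Lambda$ with $G/U\times\F_2$ so that $q$ is the first projection, and let $K$ act on the first coordinate only. Since $\widehat G=\widehat H\amalg K$, the actions of $H$ and $K$ extend to an action of $\widehat G$ on $\Lambda$, and $q$ is equivariant for it.

The action of $U$ on the two-point fibre $q^{-1}(U)$ defines a homomorphism $\chi\colon U\to\F_2$. An element $u\in U_i$ swaps the points of this fibre exactly when $g_i^{-1}ug_i$ swaps those of $q^{-1}(x_i)$. Hence $\chi(u)=\chi_i(u)$.
\end{proof}

\section{Whitehead graphs and finite covers}\label{sec:whitehead}

This section is purely combinatorial. We show that a map without cut vertices that identifies two edges must kill homology in a finite cover, and then that cut vertices can always be removed.

\begin{definition}
Let $f\colon Y\to X$ be a map of graphs and $v$ a vertex of $X$. The \textbf{Whitehead graph} $W(v)$ is the following bipartite graph. Its vertices are the vertices of $Y$ over $v$ and the edges of $X$ at $v$. Its edges are the edges $\varepsilon$ of $Y$ that have an end $y$ over $v$; in $W(v)$, such an edge joins $y$ to $f(\varepsilon)$.

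Let $e$ be an edge of $X$ at $v$. A \textbf{branch} at $e$ is a component of $W(v)-e$ that contains a neighbour of $e$. We say that $e$ \textbf{cuts} $W(v)$ if there are at least two branches at $e$, and that $f$ is \textbf{cut-free} if this never happens.
\end{definition}

Note that the edges of $W(v)$ at $y$ are the edges of $Y$ at $y$, while the edges of $W(v)$ at $e$ are the elements of $f^{-1}(e)$.

\begin{pro}\label{pro:cover}
Let $f\colon Y\to X$ be a cut-free map of finite graphs, with $X$ connected. If $f$ is not injective on edges, then there is a connected finite cover $\widetilde X\to X$ such that the pullback $\widetilde Y\to\widetilde X$ of $f$ is not injective on $\HH_1(-;\F_2)$.
\end{pro}
\begin{proof}
For a vertex $v$ of $X$, let $Z_v$ be the space of cycles of $W(v)$. For an edge $e$ of $X$, let $Z_e$ be the space of subsets of $f^{-1}(e)$ of even size. If $v$ is an end of $e$, the linear map
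\[
Z_v\to Z_e,\qquad z\mapsto z\cap f^{-1}(e),
\]
is onto. Indeed, any two edges in $f^{-1}(e)$ lead from $e$ into the same branch, so a path in that branch completes them to a cycle; and the two-element subsets span $Z_e$.

Put $\Omega=\prod_v Z_v$ and orient the edges of $X$. If $e$ runs from $v$ to $w$, then $\omega\mapsto\omega_v\cap f^{-1}(e)$ and $\omega\mapsto\omega_w\cap f^{-1}(e)$ are linear surjections $\Omega\to Z_e$, so all their fibres have size $|\Omega|/|Z_e|$. Hence there is a permutation $\sigma_e$ of $\Omega$ with
\begin{equation}\label{eq:match}
\omega_v\cap f^{-1}(e)=(\sigma_e\omega)_w\cap f^{-1}(e)\qquad\text{for all }\omega\in\Omega .
\end{equation}
These permutations define a cover $\widetilde X=X\times\Omega$, in which the edge $(e,\omega)$ runs from $(v,\omega)$ to $(w,\sigma_e\omega)$. The pullback is $\widetilde Y=Y\times\Omega$, with the edges over $e$ attached by the same rule. Consider the set of edges of $\widetilde Y$
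\[
z=\{(\varepsilon,\omega) : \varepsilon\in\omega_v,\text{ where $v$ is the initial vertex of }f(\varepsilon)\}.
\]

Let $(y,\omega)$ be a vertex of $\widetilde Y$. The edges of $z$ at $(y,\omega)$ correspond bijectively to the edges of the cycle $\omega_{f(y)}$ at $y$: for outgoing edges this is the definition of $z$, and for incoming edges it is \eqref{eq:match}. So their number is even, and $z$ is a cycle.

The edges of $z$ over an edge $(e,\omega)$ of $\widetilde X$ correspond to the set $\omega_v\cap f^{-1}(e)$, which has even size. So $z$ maps to zero in $\HH_1(\widetilde X;\F_2)$.

Finally, $z$ is non-empty, because $Z_e\neq0$ for some $e$. It remains to replace $\widetilde X$ by a component over which $z$ has an edge.
\end{proof}

\begin{pro}\label{pro:unfold}
Let a group $G$ act on a graph $Y$ with finitely many orbits of vertices and edges. If there is a $G$-map from $Y$ to an admissible tree, then there is a cut-free $G$-map from $Y$ to an admissible tree.
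\end{pro}
\begin{proof}
Let $f\colon Y\to T$ be a $G$-map to an admissible tree. Since stabilisers are finite and there are finitely many orbits, $T$ is locally finite and $f$ has finite fibres. So the Whitehead graphs are finite, and so is
\[
c(f)=\sum_{\varepsilon\in G\backslash E(Y)}|f^{-1}(f(\varepsilon))|,
\]
where $E(Y)$ is the set of edges of $Y$. Choose $T$ and $f$ to minimise $c(f)$, and suppose that some Whitehead graph $W(v)$ is cut by an edge.

Among all branches at all edges that cut $W(v)$, take one with the fewest vertices. Call it $B$, let $e$ be the edge at which it is a branch, and let $w$ be the other end of $e$. No edge $e'$ that cuts $W(v)$ is a vertex of $B$. Otherwise some branch $B'$ at $e'$ would miss $e$; then $B'$ and $e'$ would span a connected subgraph of $W(v)-e$, making $B'$ a proper subgraph of $B$.

In particular $B$ misses the orbit $G_ve$. It is therefore a component of $W(v)-G_ve$, and $e$ is the only vertex outside $B$ adjacent to it. Consequently the translates $gB\subseteq W(gv)$, for $g\in G$, are pairwise equal or disjoint, and $gB$ determines $gv$, $ge$ and $gw$. (Here we use that no edge of $T$ has both ends in $Gv$.)

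We now unfold $T$. For each translate $C=gB$, add a vertex $v_C$ and an edge $e_C$ from $v_C$ to $gw$. Detach from $gv$ each edge of $T$ that is a vertex of $C$, and attach it to $v_C$ instead. The edges in $Ge$ are not moved, so the star of each vertex of $Gv$ has been replaced by a tree. These stars are edge-disjoint, and Lemma \ref{lem:replace} shows that the new graph $T'$ is a tree. Sending $v_C$ to $gv$ and $e_C$ to $ge$ defines a $G$-map $p\colon T'\to T$, and it follows that $T'$ is admissible.

Define $f'\colon Y\to T'$ as follows. For each $C=gB$, send the vertices of $Y$ that lie in $C$ to $v_C$, and send the edges of $Y$ that join $C$ to $ge$ in $W(gv)$ to $e_C$. Elsewhere let $f'$ agree with $f$. Every other edge of $W(gv)$ lies inside a translate of $B$ or is disjoint from all of them, so $f'$ is a map of graphs. It is equivariant, and $pf'=f$.

Thus each fibre of $f'$ lies in a fibre of $f$. The fibre of $f'$ over $e_B$ is non-empty, and it is strictly smaller than $f^{-1}(e)$ because there is a second branch at $e$. Hence $c(f')<c(f)$, a contradiction.
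\end{proof}

\section{Splittings of virtually free groups}\label{sec:proof}

It remains to prove the implication (c)$\implies$(a) of Theorem \ref{teo:main}.

\begin{teo}
Let $H$ be a finitely generated subgroup of a finitely generated virtually free group $G$. If $\widehat G=\overline H\amalg K$, then $H$ is a free factor of $G$.
\end{teo}

\begin{proof}
Take an admissible $G$-tree $T_0$ (Theorem \ref{teo:KPS}) and a finite subtree containing a vertex and its images under a finite generating set of $H$. The $H$-translates of this subtree form a tree $S$ with finitely many $H$-orbits. Let $Y=G\times_HS$. This is a disjoint union of copies $gS$ of $S$, one for each coset $gH$, and the stabiliser of $gS$ is $gHg^{-1}$. There is an obvious $G$-map $Y\to T_0$, so Proposition \ref{pro:unfold} provides a cut-free $G$-map $f\colon Y\to T$ to an admissible tree.

\medskip
\noindent\textbf{Step 1: $f$ is injective on edges.}
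Let $F$ be a free subgroup of finite index in $G$. It acts freely on $T$, and hence on $Y$. So the map of finite graphs $F\backslash Y\to F\backslash T$ has the same fibres and the same Whitehead graphs as $f$.

Suppose that $f$ is not injective on edges, and apply Proposition \ref{pro:cover} to this map. The resulting cover is $U\backslash T$ for some $U\leq F$ of finite index, and the pullback is $U\backslash Y$. Thus
\[
\HH_1(U\backslash Y;\F_2)\longrightarrow\HH_1(U\backslash T;\F_2)
\]
is not injective. But $U\backslash T$ has fundamental group $U$ and, in the notation of Lemma \ref{lem:homology}, the components of $U\backslash Y$ are the graphs $U_i\backslash g_iS$, with fundamental groups $U_i$. The displayed map is therefore the one that Lemma \ref{lem:homology} shows to be injective, a contradiction.

\medskip
\noindent\textbf{Step 2: $H$ is a vertex stabiliser.}
By Step 1, the subtrees $f(gS)$, indexed by $gH\in G/H$, are pairwise edge-disjoint. Delete the edges of each $f(gS)$, and join all its vertices to a new vertex $o_{gH}$. By Lemma \ref{lem:replace} we obtain a $G$-tree $T^*$. The stabiliser of $o_{gH}$ is $gHg^{-1}$, and the remaining vertices, being vertices of $T$, have finite stabilisers.

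If $G$ is free, the edge stabilisers of $T^*$ are trivial and the proof is complete. In general we finish with Theorem \ref{teo:HR}, which is used for a similar purpose in \cite[Section 6]{GJ23}.

\medskip
\noindent\textbf{Step 3: the edge stabilisers can be made trivial.}
Call an edge of $T^*$ \textbf{heavy} if its stabiliser is non-trivial, and let $D$ be the set of vertices joined to $o_H$ by a path of heavy edges. We claim that $G_x\leq H$ for all $x\in D$, and that $o_H$ is the only vertex of the form $o_{gH}$ in $D$.

Arguing by induction along such a path, suppose that $G_x\leq H$ and that a heavy edge joins $x$ to $x'$. Then $G_{x'}\cap H\neq1$. If $x'$ is a vertex of $T$, then $G_{x'}$ is finite, and Corollary \ref{cor:HR} gives $G_{x'}\leq\overline H\cap G=H$. If $x'=o_{gH}$, then Theorem \ref{teo:HR} gives $g\in\overline H\cap G=H$, so $x'=o_H$. This proves the claim, and it follows that the setwise stabiliser of $D$ is exactly $H$.

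Now collapse all heavy edges. The result is a $G$-tree with trivial edge stabilisers, in which $D$ has become a vertex with stabiliser $H$. Therefore $H$ is a free factor of $G$.
\end{proof}

\end{document}
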